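\documentclass{tac}
\thirdleveltheorems
\usepackage[all]{xy}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue]{hyperref}

\address{}
\eaddress{}
\title{Polynomials in categories with pullbacks, by generalised elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\copyrightyear{2026}

\newtheorem{thm}{\bf Theorem}
\newtheorem{prop}{\bf Proposition}
\newtheorem{lem}{\bf Lemma}
\newtheorem{cor}{\bf Corollary}
\newtheoremrm{defn}{\bf Definition}
\newtheoremrm{rem}{\bf Remark}
\newtheoremrm{exam}{\bf Example}

\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Poly}{\mathbf{Poly}}
\newcommand{\PF}{\mathbf{P}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\CAT}{\mathbf{CAT}}
\newcommand{\SdC}{\mathrm{SdC}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\two}{\mathbf{2}}

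\begin{document}

\maketitle

\begin{abstract}
A short proof is given of Weber's theorem that the polynomials in a category with pullbacks form a bicategory, on which the passage to polynomial functors is a homomorphism. Both assertions are deduced from one description of the generalised elements of an iterated polynomial functor. No calculus of distributivity pullbacks, tensorial strength or embedding into presheaves is needed. The argument extends to 2-categories as far as 2-natural transformations, and an example shows that the further extension to 3-cells fails in the form originally stated.
\end{abstract}


\section{Introduction}
\label{sec:intro}

Substituting $p(x)=x^2+1$ into $q(y)=y^2$ and expanding gives
\[ (x^2+1)^2 = x^4+x^2+x^2+1. \]
When $x$ is a set $C$, this equation becomes a bijection. An element of the left hand side is a tree with two levels. Its root has two inputs, each input is assigned one of the monomials of $p$, and the variables occurring in these monomials are labelled by elements of $C$. Thus it involves functions
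\[ C \longleftarrow S_0 \longrightarrow S_1 \longrightarrow S_2=1, \]
where $S_1$ is the set of inputs of the root and $S_0$ is the set of leaves. Expanding the square removes the level $S_1$. It changes neither the map $S_0\to S_2$ nor the labelling $S_0\to C$. In this paper we show that this feature of expansion suffices to construct the bicategory of polynomials.

A polynomial in a category $\E$ with pullbacks is a diagram
\begin{equation}\label{eq:poly}
\xymatrix{X & A \ar[l]_-{p_1} \ar[r]^-{p_2} & B \ar[r]^-{p_3} & Y}
\end{equation}
with $p_2$ exponentiable, and it determines a functor $\E/X\to\E/Y$. The main result of Weber's paper \cite{Weber}, stated there as Theorems 3.1.10 and 3.2.6, is that these diagrams are the 1-cells of a bicategory $\Poly_\E$, and that their functors form a homomorphism $\Poly_\E\to\CAT$. Weber defines composition by means of terminal \emph{subdivided composites}, which generalise the trees above. His proof establishes a composition lemma and a cube lemma for distributivity pullbacks, constructs right adjoints to two restriction functors on subdivided composites, and compares these adjoints with binary composition. A further analysis of Beck--Chevalley cells produces the homomorphism.

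The locally cartesian closed case is due to Gambino and Kock \cite{GK}. They equip polynomial functors with strengths, classify the strong natural transformations, and transport the bicategory structure from functors to diagrams. They point out in \cite[1.17]{GK} that other categories can be reached through the Yoneda embedding, and Shapiro and Spivak \cite{SS} carry out such a reduction, taking the theorem of \cite{GK} as input. Kock and Kock \cite{KK} characterise polynomial functors using fibred categories in place of strengths. A different route is that of Street \cite{Street}, who regards polynomials as spans in a bicategory of spans and composes them by bipullback. Buckley and Garner \cite{BG} recast this, for locally cartesian closed $\E$, as a distributive law between double categories.

The proof given here combines Weber's subdivided composites with Gambino and Kock's method of transport. What joins them is Lemma \ref{lem:elements}: the generalised elements of an iterated polynomial functor are labelled subdivided composites. For one polynomial this is just the adjunction defining the functor, in a form familiar from \cite{Awodey,SS}, and the general case follows by iteration. In the language of \cite{WeberGeneric} it describes generic factorisations; a related use of generics in $\Poly_\E$ appears in \cite{Walker}.

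The lemma makes the terminal subdivided composite the one which names an identity map. It also lets us single out the natural transformations which, like expansion, alter only the subdivision. These are visibly closed under composition, and between single polynomials they are exactly the cartesian morphisms. So the bicategory and the homomorphism can be obtained together from $\CAT$. Apart from the defining adjunctions, we use only the Yoneda lemma and the pasting of pullbacks. The functors need carry no strength or fibred structure, and no case of the theorem is assumed.

Section \ref{sec:elements} contains the definitions and the lemma on elements, and Section \ref{sec:bicat} proves the main result, Theorem \ref{thm:main}. In Section \ref{sec:2cat} we consider its 2-categorical analogue, \cite[Theorem 4.1.4]{Weber}. We prove the part which does not involve 3-cells, and give a counterexample to the rest.

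\emph{Notations}. Throughout, $\E$ is a category with chosen pullbacks; it need not have a terminal object. An object of $\E/X$ is denoted by its domain, and $!$ denotes its unique map to the terminal object $X$ of $\E/X$. For $f:A\to B$ we write $\Sigma_f\dashv\Delta_f$ for composition with $f$ and pullback along $f$. The map $f$ is \emph{exponentiable} if $\Delta_f$ has a right adjoint $\Pi_f$. When $f$ is an identity we take these to be identity adjunctions. Horizontal composition in $\CAT$ is written $*$.


\section{Elements of polynomial functors}
\label{sec:elements}

In Sections \ref{ssec:polys} and \ref{ssec:sdc} we recall the definitions of \cite{GK,Weber}. In Section \ref{ssec:elements} we describe the maps into the values of an iterated polynomial functor, and deduce that composites of polynomials exist.

\subsection{Polynomials and their functors.}
\label{ssec:polys}
The following fact is standard.
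\begin{lem}\label{lem:exp}
Composites and pullbacks of exponentiable maps are exponentiable.
\end{lem}
\begin{proof}
The first claim holds because adjunctions compose. For the second, let $\pi:S\to T$ be the pullback of an exponentiable $f:A\to B$ along a map $T\to B$. Given $C\in\E/S$, let $R\to T$ be the pullback of $\Pi_fC\to\Pi_fS$ along the unit $T\to\Pi_fS$. For $U\in\E/T$, maps $U\to R$ over $T$ correspond naturally to maps $U\times_BA\to C$ over $S$. Since $U\times_BA\cong U\times_TS$, we may take $\Pi_\pi C=R$.
\end{proof}
A \emph{polynomial} $p:X\to Y$ is a diagram (\ref{eq:poly}) with $p_2$ exponentiable. The \emph{identity polynomial} $1_X$ consists of three identity maps. A \emph{cartesian morphism} $f:p\to q$ is a commutative diagram
\[ \xymatrix{X \ar@{=}[d] & A \ar[l]_-{p_1} \ar[r]^-{p_2} \ar[d]_{f_0} \ar@{}[dr]|{\mathrm{pb}} & B \ar[r]^-{p_3} \ar[d]^{f_1} & Y \ar@{=}[d] \\
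X & A' \ar[l]^-{q_1} \ar[r]_-{q_2} & B' \ar[r]_-{q_3} & Y} \]
whose middle square is a pullback. These form a category $\Poly_\E(X,Y)$.

The \emph{polynomial functor} of $p$ is $\PF(p)=\Sigma_{p_3}\Pi_{p_2}\Delta_{p_1}$, and its value at $C\in\E/X$ is written $p(C)$. For $f$ as above, pasting of pullbacks gives an isomorphism $\Sigma_{p_1}\Delta_{p_2}\cong\Sigma_{q_1}\Delta_{q_2}\Sigma_{f_1}$. Passing to right adjoints, and then applying the counit of $\Sigma_{f_1}\dashv\Delta_{f_1}$, gives the natural transformation
\begin{equation}\label{eq:Pf}
\PF(f):\ \Sigma_{p_3}\Pi_{p_2}\Delta_{p_1}\ \cong\ \Sigma_{q_3}\Sigma_{f_1}\Delta_{f_1}\Pi_{q_2}\Delta_{q_1}\ \longrightarrow\ \Sigma_{q_3}\Pi_{q_2}\Delta_{q_1}.
\end{equation}
This is the one used in \cite{GK,Weber}, where the isomorphism is written as $\Delta_{p_1}\cong\Delta_{f_0}\Delta_{q_1}$ followed by a Beck--Chevalley isomorphism.

\subsection{Subdivided composites.}
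\label{ssec:sdc}
A \emph{path} $\pp=(p^1,\dots,p^n)$ from $X_0$ to $X_n$ is a sequence of polynomials $p^i:X_{i-1}\to X_i$ with $n\geq 1$. Its functor is $\PF(\pp)=\PF(p^n)\cdots\PF(p^1)$, with values $\pp(C)$. We identify a polynomial with a path of length one. The next definition restates \cite[3.1.1--3.1.3]{Weber}.
\begin{defn}\label{def:sdc}
A \emph{subdivided composite} $\xi$ over $\pp$ consists of \emph{vertices} $S_i\in\E/X_i$ for $0\leq i\leq n$, together with \emph{links} $S_{i-1}\to S_i$ in $\E$ and cartesian morphisms
\[ \xi^i:\ (X_{i-1}\leftarrow S_{i-1}\to S_i\to X_i)\ \longrightarrow\ p^i \qquad (1\leq i\leq n). \]
Its \emph{associated polynomial} $|\xi|$ is $X_0\leftarrow S_0\to S_n\to X_n$, obtained by composing the links. A \emph{morphism} $t:\xi'\to\xi$ consists of maps $t_i:S_i'\to S_i$ commuting with the links, such that $\xi^i_0t_{i-1}={\xi'}^i_0$ and $\xi^i_1t_i={\xi'}^i_1$. The resulting category is $\SdC(\pp)$.
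\end{defn}
For $n=2$ this is a commutative diagram
\[ \xymatrix{ & S_0 \ar[dl] \ar[d]^{\xi^1_0} \ar[rr] && S_1 \ar[dl]_{\xi^1_1} \ar[d] \ar[dr]^{\xi^2_0} \ar[rr] && S_2 \ar[d]_{\xi^2_1} \ar[dr] \\
X_0 & A^1 \ar[l] \ar[r] & B^1 \ar[r] & X_1 & A^2 \ar[l] \ar[r] & B^2 \ar[r] & X_2} \]
in which the two trapezia are pullbacks. Exponentiability of the links and of their composite is automatic, by Lemma \ref{lem:exp}. For $n=1$, a subdivided composite is simply a cartesian morphism $\xi:|\xi|\to p$, and $\SdC(p)=\Poly_\E(X,Y)/p$.

Since the $\xi^i$ are pullback squares, a morphism $t$ is determined by $t_n$. The squares which $t$ forms with the links are pullbacks by pasting, so $|t|=(t_0,t_n)$ is a cartesian morphism $|\xi'|\to|\xi|$. A sequence $\ff$ of cartesian morphisms $f^i:p^i\to q^i$ gives a functor $\SdC(\pp)\to\SdC(\qq)$, written $\xi\mapsto\ff\xi$, which replaces each $\xi^i$ by $f^i\xi^i$. Note that $|\ff\xi|=|\xi|$.

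\subsection{Generalised elements.}
\label{ssec:elements}
An \emph{element} of an object means any morphism of $\E$ into that object. A subdivided composite $\xi$ over a polynomial (\ref{eq:poly}) puts $S_1$ over $B$, and exhibits $S_0$ as $\Sigma_{p_1}\Delta_{p_2}S_1$. Under the adjunction
\[ \Sigma_{p_1}\Delta_{p_2}\ \dashv\ \Pi_{p_2}\Delta_{p_1}, \]
the maps $h:S_0\to C$ over $X$ therefore correspond to the maps $S_1\to p(C)$ over $B$. We write $[\xi,h]$ for the transpose of $h$. It is in particular a map over $Y$, so the construction can be repeated. For $\xi\in\SdC(\pp)$ and $h:S_0\to C$ over $X_0$, we define
\[ [\xi,h]\ =\ [\xi^n,[\,\cdots[\xi^1,h]\cdots]]\ :\ S_n\longrightarrow\pp(C), \]
which is a map over $X_n$.
\begin{lem}\label{lem:elements}
Let $\pp$ be a path of length $n$ and let $C\in\E/X_0$.
\begin{itemize}
\item[\textnormal{(a)}] Every element of $\pp(C)$ has the form $[\xi,h]$.
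\item[\textnormal{(b)}] For $u:S_n'\to S_n$, one has $[\xi,h]u=[\xi',h']$ if and only if there is a morphism $t:\xi'\to\xi$ with $t_n=u$ and $ht_0=h'$.
\item[\textnormal{(c)}] For $k:C\to D$ over $X_0$, one has $\pp(k)[\xi,h]=[\xi,kh]$.
\item[\textnormal{(d)}] For $\ff$ as above, $\PF(f^n)*\dots*\PF(f^1)$ sends $[\xi,h]$ to $[\ff\xi,h]$.
\end{itemize}
\end{lem}
\begin{proof}
Suppose first that $n=1$. For (a), given $T\to p(C)$, form $\xi$ by pulling $p_2$ back along $T\to p(C)\to B$, and transpose. In (b), either condition implies $\xi_1u=\xi_1'$. Given this equation, there is exactly one $t:\xi'\to\xi$ with $t_1=u$, and $[\xi,h]u=[\xi',ht_0]$ by naturality of transposition. This equals $[\xi',h']$ if and only if $ht_0=h'$. Part (c) is naturality of transposition in its other variable.

For (d), the isomorphism in (\ref{eq:Pf}) by definition sends $[\xi,h]$ to the transpose $S_1\to\Delta_{f_1}\Pi_{q_2}\Delta_{q_1}C$ of the same map $h$, with $S_0$ now regarded as a pullback of $q_2$ by means of $f\xi$. The counit undoes the transposition across $\Sigma_{f_1}\dashv\Delta_{f_1}$, leaving $[f\xi,h]$.

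For general $n$, parts (a), (c) and (d) follow by treating one bracket at a time. For (b), write $\xi=(\zeta,\xi^n)$ and $\xi'=(\zeta',{\xi'}^n)$. By the case $n=1$, the equation holds if and only if there is a morphism $(v,u):{\xi'}^n\to\xi^n$ with $[\zeta,h]v=[\zeta',h']$. By induction, this last equation says that $v$ is the last component of a morphism $t:\zeta'\to\zeta$ with $ht_0=h'$.
\end{proof}
From now on we cite the parts of this lemma as (a)--(d). Note that by (a) and (d), $\PF$ is a functor on each $\Poly_\E(X,Y)$.
\begin{cor}\label{cor:terminal}
The category $\SdC(\pp)$ has a terminal object. An object $\omega$ is terminal if and only if the element $[\omega,!]$ of $\pp(X_0)$ is invertible.
\end{cor}
\begin{proof}
By (b), morphisms $\xi\to\omega$ correspond bijectively to maps $u$ with $[\omega,!]u=[\xi,!]$. So $\omega$ is terminal if $[\omega,!]$ is invertible. By (a) there is an $\omega$ for which $[\omega,!]$ is the identity of $\pp(X_0)$. Every other terminal object is isomorphic to this one, which gives the converse.
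\end{proof}
We can now define composition exactly as in \cite[3.1.7 and 3.1.9]{Weber}.
\begin{defn}\label{def:comp}
For each path $\pp$ choose a terminal object $\omega$ of $\SdC(\pp)$. For $\xi\in\SdC(\pp)$, let $\overline{\xi}:|\xi|\to|\omega|$ be $|t|$, where $t$ is the unique morphism $\xi\to\omega$. The \emph{composites} of $\pp$, and of a sequence $\ff$ of cartesian morphisms $f^i:p^i\to q^i$, are
\[ p^n\circ\dots\circ p^1=|\omega|, \qquad\qquad f^n\circ\dots\circ f^1=\overline{\ff\omega}. \]
\end{defn}
For a path $(p,q)$ with $p$ as in (\ref{eq:poly}), the proof above gives the usual recipe for $q\circ p$. The last vertex of $\omega$ is $q(p(X))\cong\Pi_{q_2}\Delta_{q_1}B$. The middle vertex is its pullback along $q_2$, which maps to $B$ by the counit. The first vertex is the pullback of $p_2$ along that map.


\section{The bicategory of polynomials}
\label{sec:bicat}

In Section \ref{ssec:resub} we introduce a class of natural transformations between the functors of paths, which is closed under composition and detects cartesian morphisms. In Section \ref{ssec:transport} we show that each path is isomorphic to its composite within this class, and deduce the theorem.

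\subsection{Resubdivisions.}
\label{ssec:resub}
The feature of expansion noticed in the introduction is expressed in general as follows.
\begin{defn}\label{def:resub}
Let $\pp$ and $\qq$ be paths from $X$ to $Y$, possibly of different lengths. A \emph{resubdivision} $\pp\to\qq$ is a natural transformation $\alpha:\PF(\pp)\to\PF(\qq)$ with the following property: for each $\xi\in\SdC(\pp)$ there is $\xi'\in\SdC(\qq)$ such that
\[ |\xi'|=|\xi| \qquad\textnormal{and}\qquad \alpha_C[\xi,h]=[\xi',h]\quad\textnormal{for all } h:S_0\to C \textnormal{ over } X. \]
\end{defn}
\begin{lem}\label{lem:closed}
Identities are resubdivisions, and so are vertical and horizontal composites of resubdivisions, the paths being concatenated in the horizontal case.
\end{lem}
\begin{proof}
Only the horizontal case needs comment. A subdivided composite over a concatenation is a pair $(\xi,\zeta)$ of subdivided composites, in which the last vertex of $\xi$ is the first vertex of $\zeta$. Let $\xi'$ and $\zeta'$ be provided by resubdivisions $\alpha$ and $\beta$. Then $(\xi',\zeta')$ is again such a pair, with the same associated polynomial, and by (c)
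\[ (\beta*\alpha)[\zeta,[\xi,h]]\ =\ \beta[\zeta,\alpha[\xi,h]]\ =\ [\zeta',[\xi',h]]. \]
\end{proof}
\begin{lem}\label{lem:ff}
For polynomials $p,q:X\to Y$, the assignment $f\mapsto\PF(f)$ is a bijection from cartesian morphisms $p\to q$ to resubdivisions $p\to q$. If $\PF(f)$ is a natural isomorphism, then $f$ is invertible.
\end{lem}
\begin{proof}
Write $p$ as in (\ref{eq:poly}). By (d), $\PF(f)$ is a resubdivision. If $\PF(f)=\PF(g)$, then evaluating at $[1_p,1_A]$ gives $[f,1_A]=[g,1_A]$, and so $f=g$ by (b).

Let $\alpha$ be a resubdivision. Applying Definition \ref{def:resub} to $1_p$ gives $f\in\SdC(q)$ with $|f|=p$, that is, a cartesian morphism $f:p\to q$. For any $\xi\in\SdC(p)$, with $\xi'$ as in the definition, we have
\[ [\xi',\xi_0]\ =\ \alpha_A[\xi,\xi_0]\ =\ \alpha_A[1_p,1_A]\xi_1\ =\ [f,1_A]\xi_1, \]
the middle step being (b). By (b) again, $(\xi_0,\xi_1)$ is a morphism $\xi'\to f$, which means that $\xi'=f\xi$. Hence $\alpha=\PF(f)$ by (a) and (d).

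Finally $\PF(f)_X[1_p,!]=[f,!]=[1_q,!]f_1$, where $[1_p,!]$ and $[1_q,!]$ are invertible by Corollary \ref{cor:terminal}. So if $\PF(f)$ is invertible, then so are $f_1$ and its pullback $f_0$.
\end{proof}

\subsection{Transport of structure.}
\label{ssec:transport}
It remains to construct the expansion of a path.
\begin{lem}\label{lem:theta}
Let $\pp$ be a path with composite $|\omega|$. There is a natural isomorphism $\theta:\PF(\pp)\to\PF(|\omega|)$ such that
\[ \theta_C[\xi,h]=[\overline{\xi},h]. \]
Both $\theta$ and $\theta^{-1}$ are resubdivisions.
\end{lem}
\begin{proof}
Let $W_0\to\dots\to W_n$ be the chain of links of $\omega$. The chain of any $\xi$ is a pullback of this one along $\overline{\xi}_1:S_n\to W_n$. We make two observations.

First, every cartesian morphism $g$ into $|\omega|$ has the form $\overline{\xi}$. Indeed, pull the chain of $\omega$ back along $g_1$, using the square $g$ itself as the pullback of $W_0$, and compose the resulting squares with the $\omega^i$.

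Second, a cartesian morphism $e:|\xi'|\to|\xi|$ has the form $|t|$ for some $t:\xi'\to\xi$ if and only if $\overline{\xi}e=\overline{\xi'}$. The condition is necessary because $\omega$ is terminal. If it holds, let $t_i:S_i'\to S_i$ be the pullback of $e_1$ along $W_i\to W_n$. These maps commute with the links and with the maps to the $W_i$, so they form a morphism $t$. We have $t_n=e_1$, and $t_0=e_0$ because these two maps have the same composites to $S_n$ and to $W_0$.

By the second observation, and (b) applied to both $\pp$ and $|\omega|$,
\begin{equation}\label{eq:iff}
[\xi,h]u=[\xi',h'] \quad\Longleftrightarrow\quad [\overline{\xi},h]u=[\overline{\xi'},h'].
\end{equation}
Use (a) to write the identity of $\pp(C)$ as $[\xi,h]$, and put $\theta_C=[\overline{\xi},h]$. Taking $u=[\xi',h']$ in (\ref{eq:iff}) shows that $\theta_C$ acts on every element by the stated formula. This action is injective by (\ref{eq:iff}) with $u=1$, and surjective by (a) and the first observation. So $\theta_C$ is invertible by the Yoneda lemma, and it is natural in $C$ by (c). As the domain of $\overline{\xi}$ is $|\xi|$, the formula shows that $\theta$ is a resubdivision. By the first observation it shows the same for $\theta^{-1}$.
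\end{proof}
\begin{thm}\label{thm:main}
\cite[Theorems 3.1.10 and 3.2.6]{Weber}
For any category $\E$ with pullbacks, the objects of $\E$, the categories $\Poly_\E(X,Y)$, the identity polynomials and the composites of Definition \ref{def:comp} underlie a bicategory $\Poly_\E$. The assignments $X\mapsto\E/X$, $p\mapsto\Sigma_{p_3}\Pi_{p_2}\Delta_{p_1}$ and $f\mapsto\PF(f)$ underlie a homomorphism of bicategories
\[ \PF:\Poly_\E\longrightarrow\CAT. \]
\end{thm}
\begin{proof}
Write $\theta_{q,p}:\PF(q)\PF(p)\to\PF(q\circ p)$ for the isomorphism of Lemma \ref{lem:theta}. Given $f:p\to p'$ and $g:q\to q'$, put $\ff=(f,g)$. Terminality gives $\overline{\ff\omega}\;\overline{\xi}=\overline{\ff\xi}$, and hence
\begin{equation}\label{eq:nat}
\PF(g\circ f)\,\theta_{q,p}\ =\ \theta_{q',p'}\,(\PF(g)*\PF(f)),
\end{equation}
since by (d) both sides send $[\xi,h]$ to $[\overline{\ff\xi},h]$.

By Lemmas \ref{lem:closed}, \ref{lem:ff} and \ref{lem:theta}, there is a unique $a:(r\circ q)\circ p\to r\circ(q\circ p)$ with
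\begin{equation}\label{eq:assoc}
\PF(a)\ =\ \theta_{r,q\circ p}\,(1*\theta_{q,p})\,(\theta_{r,q}^{-1}*1)\,\theta_{r\circ q,p}^{-1},
\end{equation}
and it is invertible. Next, $\PF(1_X)$ is an identity functor, and adding an identity link at either end of $\xi\in\SdC(p)$ changes neither $|\xi|$ nor $[\xi,h]$. So the identity of $\PF(p)$ is a resubdivision $p\to(p,1_Y)$, and also a resubdivision $p\to(1_X,p)$. The same lemmas then give unique isomorphisms $\lambda:p\to 1_Y\circ p$ and $\rho:p\to p\circ 1_X$ with
\begin{equation}\label{eq:unit}
\PF(\lambda)=\theta_{1_Y,p}, \qquad\qquad \PF(\rho)=\theta_{p,1_X}.
\end{equation}

Since $\PF$ is faithful on each hom, the axioms may be checked after applying it. For a bracketed composite $w$ of a path $\pp$, let $\theta_w:\PF(\pp)\to\PF(w)$ be the corresponding iterate of $\theta$. By (\ref{eq:nat}), conjugation by these isomorphisms turns the image of a horizontal composite of cartesian morphisms into the horizontal composite in $\CAT$. By (\ref{eq:assoc}) and (\ref{eq:unit}), it turns the images of $a$, $\lambda$ and $\rho$ into identities. Thus the functoriality of $\circ$, the naturality of $a$, $\lambda$ and $\rho$, and the pentagon and triangle axioms all follow from the 2-category axioms for $\CAT$. Equations (\ref{eq:nat})--(\ref{eq:unit}) are then precisely the axioms making $\PF$ a homomorphism, with composition constraints $\theta_{q,p}$ and identity unit constraints.
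\end{proof}
\begin{rem}\label{rem:agree}
The associators just obtained are the canonical ones used in \cite{Weber}. For a bracketing $w$ of $\pp$, the resubdivision $\theta_w^{-1}$ takes $1_w$ to an object $\omega_w\in\SdC(\pp)$ with $|\omega_w|=w$, formed by repeatedly subdividing links by pullback. It is terminal by Corollary \ref{cor:terminal}, because $[\omega_w,!]=\theta_w^{-1}[1_w,!]$. So every bracketing is an $n$-ary composite. Let $c:w\to w'$ be built from associators, and let $t:\omega_w\to\omega_{w'}$ be the unique morphism. As $\PF(c)=\theta_{w'}\theta_w^{-1}$,
\[ [c,t_0]\ =\ \theta_{w'}[\omega_w,t_0]\ =\ \theta_{w'}[\omega_{w'},1]t_n\ =\ [1_{w'},1]t_n, \]
and so $c=|t|$ by (b).

The units can also be made strict, as they are in \cite{Weber}. Adding an identity link to $1_p$ gives terminal objects over $(p,1_Y)$ and $(1_X,p)$, by Corollary \ref{cor:terminal}. If these are the chosen ones, then $\theta_{1_Y,p}$ and $\theta_{p,1_X}$ are identities, and hence so are $\lambda$ and $\rho$.
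\end{rem}


\section{The 2-categorical case}
\label{sec:2cat}

Let $\K$ be a 2-category with pullbacks, in the $\Cat$-enriched sense. A polynomial in $\K$ is a diagram (\ref{eq:poly}) such that $\Delta_{p_2}$ has a right 2-adjoint. In Section \ref{ssec:2functors} we extend Theorem \ref{thm:main} to this setting, and in Section \ref{ssec:3cells} we explain why the extension stops short of 3-cells.

\subsection{2-functors and 2-natural transformations.}
\label{ssec:2functors}
The coherence axioms are equations between natural transformations, so they need no further attention.
\begin{prop}\label{prop:2cat}
Polynomials in $\K$ and their cartesian morphisms form a bicategory. On it, $\PF$ is a homomorphism to the 2-category of 2-categories, 2-functors and 2-natural transformations.
\end{prop}
\begin{proof}
The proof of Lemma \ref{lem:exp} applies to $\K$, its bijections becoming isomorphisms of categories. So the polynomials in $\K$ are closed under composition in the bicategory which Theorem \ref{thm:main} assigns to the underlying category of $\K$. Each $\PF(p)$ is a 2-functor and each $\PF(f)$ is 2-natural, by construction. It remains to show that $\theta$ is 2-natural.

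Keep the notation of Lemma \ref{lem:theta}, and regard $\pp(C)$ as lying over $\pp(X_0)\cong W_n$. Pulling $\omega$ back along $T\in\K/W_n$ gives a subdivided composite $\xi_T$, whose vertices $T\times_{W_n}W_i$ depend 2-functorially on $T$. The assignment $h\mapsto[\xi_T,h]$ is an iterated transposition across 2-adjunctions, so it extends to functors
\[ (\K/X_0)(T\times_{W_n}W_0,\,C)\longrightarrow(\K/W_n)(T,\,\pp(C)) \]
which are 2-natural in $T$ and $C$. (Their values lie over $W_n$ by naturality with respect to $C\to X_0$.) The left hand side is represented by $|\omega|(C)$, through $h\mapsto[\overline{\xi_T},h]$. The enriched Yoneda lemma therefore gives maps $|\omega|(C)\to\pp(C)$, 2-natural in $C$, which send $[\overline{\xi_T},h]$ to $[\xi_T,h]$. These are the components of $\theta^{-1}$.
\end{proof}

\subsection{A counterexample for 3-cells.}
\label{ssec:3cells}
In \cite[Section 4.1]{Weber}, a 3-cell between cartesian morphisms $f,g:p\to q$ is a pair of 2-cells $\phi_0:f_0\Rightarrow g_0$ and $\phi_1:f_1\Rightarrow g_1$ of $\K$, such that $q_2\phi_0=\phi_1p_2$ and both $q_1\phi_0$ and $q_3\phi_1$ are identities. Theorem 4.1.4 there asserts in particular that every such pair induces a modification from $\PF(f)$ to $\PF(g)$. However, the 2-adjunction $\Delta_{q_2}\dashv\Pi_{q_2}$ describes only those 2-cells which lie over identity 2-cells, and $\phi_1$ need not be an identity. The assertion fails already for $\K=\Cat$.
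\begin{exam}\label{ex:counter}
Let $\two=\{0<1\}$, and let $D$ be the discrete category with two objects. Let $M$ be the poset $D\times\{0,1\}$ whose only strict inequalities are $(d,0)<(d',1)$, for all $d,d'\in D$. Consider
\[ p=(1\leftarrow D\to 1\to 1), \qquad\qquad q=(1\leftarrow M\to\two\to 1), \]
where $q_2$ is the projection.

By the theorem of Giraud and Conduch\'e \cite{Giraud,Conduche}, a functor $F$ is exponentiable if and only if, for each arrow $m$ and each factorisation of $Fm$ into two arrows, the category of factorisations of $m$ lying over it is non-empty and connected. In $\two$ one of the two factors is always an identity, so this category has an initial or a terminal object. Thus $q_2$ is exponentiable, as is $p_2$. The right adjoints are 2-adjoints, because pulling back commutes with the tensors $(-)\times\two$ in the slices of $\Cat$.

The inclusions of the fibres over $0$ and $1$ are cartesian morphisms $f,g:p\to q$. The inequalities $(d,0)<(d,1)$ and $0<1$ form a 3-cell from $f$ to $g$. A modification from $\PF(f)$ to $\PF(g)$, evaluated at the object $1_D$ of $p(D)=D^D$, would give an arrow from $[f,1_D]$ to $[g,1_D]$ in $q(D)$. Such an arrow is a section of $q(D)\to\two$. Its transpose is a functor $M\to D$ which restricts to the identity on each fibre. There is no such functor, since $M$ is connected and $D$ is not.
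\end{exam}
So an extension of Proposition \ref{prop:2cat} to 3-cells requires a restriction on the polynomials or on the 3-cells allowed.


\end{document}
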